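\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\gms}{\gamma_{\mathrm{ms}}}
\newcommand{\Fms}{F_{\mathrm{ms}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title[The critical step size of SGD]{On the critical step size of stochastic gradient descent in infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study mini-batch stochastic gradient descent with a constant step size, for least squares regression with Gaussian features in a Hilbert space. The step size beyond which the expected loss diverges is known explicitly. We ask whether a single run starts to diverge at the same point, and show that the answer is governed by the eigenvalues $\lambda_k$ of the covariance. If $\lambda_k=O(k^{-2})$, it never does: for a range of larger step sizes the Lyapunov exponent vanishes and the loss tends to zero in probability, while its mean grows exponentially. If the spectrum decays more slowly and is sufficiently spread out, the mean-square threshold is exact, and every larger step size gives almost sure exponential divergence. In particular, when $\lambda_k\asymp k^{-a}$, the two thresholds can be made equal by changing finitely many eigenvalues if and only if $a<2$.
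\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\mathcal H$ is the space of square-summable real sequences, and $x\asymp y$ means that $x/y$ is bounded above and below by positive constants.

\subsection{The model and its two critical step sizes}\leavevmode

\smallskip\noindent{\it Features.}
Let $H=\mathrm{diag}(\lambda_1,\lambda_2,\dots)$, where $\lambda_1\ge\lambda_2\ge\dots>0$ and $\tr H<\infty$. Fix a batch size $b\ge1$. Let $(x_{n,j})_{n\ge1,\,j\le b}$ be independent centered Gaussian vectors in $\mathcal H$ with covariance $H$. Their law is $\PP$, and $\cF_n$ is generated by the first $n$ batches.

\smallskip\noindent{\it Iterates.}
Stochastic gradient descent (SGD) with step size $\gamma>0$ is used to learn a linear function of the features from noiseless labels. The difference $\theta_n$ between the $n$-th iterate and the target satisfies
\begin{equation}
\theta_n=A_n\theta_{n-1},\qquad A_n=I-\frac\gamma b\sum_{j=1}^b x_{n,j}\otimes x_{n,j},
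\end{equation}
and the loss is $\cL(\theta)=\langle\theta,H\theta\rangle$. For $b=1$ this is the least mean squares (LMS) filter. We write $\Phi_n=A_n\cdots A_1$.

\smallskip\noindent{\bf The Lyapunov exponent.}
By Kingman's theorem, almost surely,
\begin{equation}
F(\gamma):=\lim_{n\to\infty}\frac1n\log\|\Phi_n\|=\lim_{n\to\infty}\frac1n\E\log\|\Phi_n\| .
\end{equation}
Since $\Phi_n-I$ has finite rank, $F\ge0$. The \emph{critical step size} is
\[
\gamma_c:=\inf\{\gamma>0:\ F(\gamma)>0\}.
\]

\smallskip\noindent{\bf The mean-square threshold.}
Set $P=\gamma H/b$, with eigenvalues $p_i$, and
\begin{equation}
q_i=bp_i\big(2-(b+1)p_i\big),\qquad U(\gamma)=\sum_{i\ge1}\frac{p_i}{2-(b+1)p_i}.
\end{equation}
Note that $1-q_i=(1-bp_i)^2+bp_i^2>0$. On the interval where $(b+1)p_1<2$, the function $U$ increases continuously from $0$ to $\infty$. We define $\gms$ in this interval by $U(\gms)=1$. For $\gamma>\gms$, let $\eps(\gamma)$ be the unique solution $\eps>\max(0,-q_1)$ of
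\begin{equation}
\sum_{i\ge1}\frac{bp_i^2}{\eps+q_i}=1 .
\end{equation}
Put $\eps(\gamma)=0$ for $\gamma\le\gms$, and $\Fms(\gamma)=\frac12\log(1+\eps(\gamma))$.

\begin{proposition}\label{pr:ms}
Let $\theta_0\neq0$. If $\gamma<\gms$, then $\sum_n\E\cL(\theta_n)<\infty$, and $\|\theta_n\|\to0$ in $L^2$ and almost surely. If $\gamma>\gms$, then $\E\cL(\theta_n)\asymp e^{2n\Fms(\gamma)}$. In all cases $F\le\Fms$, so that $\gamma_c\ge\gms$.
\end{proposition}

The formula for $\gms$ is classical for the LMS filter \cite{FW,HS}. For the infinite-dimensional case see \cite{VKY} and \cite[Appendix B.2]{WHLWW}. A short proof of the proposition is included in Section~\ref{sec:rep}.

\subsection{The main results}
The question addressed here is whether $\gamma_c=\gms$, that is, whether divergence of the expected loss means that the algorithm diverges.

Exact stability thresholds for SGD are mostly of mean-square type \cite{DB,MM,VKY,WHLWW}, because second moments obey a closed recursion. Such thresholds are used to interpret the training of large models \cite{CWH,MNM}, and it is suggested in \cite{MNM} that mean-square and Lyapunov stability nearly coincide for most processes. On the other hand, it is the Lyapunov exponent which decides whether a minimum can attract the iterates \cite{CE,ZLGU}.

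In finite dimension, almost sure stability is known to extend beyond the mean-square threshold. We refer to \cite{NS} for the LMS filter, and to \cite{DM,GSZ} for the resulting heavy tails. There, a negative Lyapunov exponent at $\gms$ leaves room to increase the step size. In our setting there is no such room, since $F$ vanishes on all of $(0,\gms]$. In the opposite direction, the loss of a single run concentrates in proportional high-dimensional limits \cite{PLPP}, and in certain joint scaling limits of power-law models \cite{WBG}. These results do not describe the long-time behavior at fixed $H$, $b$ and $\gamma>\gms$. To our knowledge, neither $\gamma_c=\gms$ nor $\gamma_c>\gms$ had been proved for any power-law spectrum. We show that both occur.

\subsubsection{Fast decay of the spectrum}
Our first result has no smallness assumption and holds for every batch size.

\begin{theorem}\label{th:fast}
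Assume that $\lambda_k=O(k^{-2})$. Then $\gamma_c>\gms$. More precisely, for every $s>0$ there is $\gamma_*>\gms$ such that, for all $\gamma\le\gamma_*$:
\begin{enumerate}
\item[(i)] $F(\gamma)=0$;
\item[(ii)] $\cL(\theta_n)\to0$ in probability, for every $\theta_0\in\mathcal H$;
\item[(iii)] if $\|H^{-s}\theta_0\|<\infty$, then almost surely $\sum_n\cL(\theta_n)<\infty$ and $\|\theta_n\|\to0$.
\end{enumerate}
\end{theorem}

\subsubsection{Slow decay of the spectrum}
Let $d$ be the smallest integer such that $\lambda_1+\dots+\lambda_d>\frac18\tr H$, and define the scale-invariant quantity
\begin{equation}
\Delta:=\frac{b\lambda_1}{\tr H}+\tr H\sum_{k\ge d}\frac1{k^3\lambda_k}\ \in(0,\infty].
\end{equation}

\begin{theorem}\label{th:slow}
There are universal constants $c_0,C_0>0$ such that, if $\Delta\le c_0$, then $\gamma_c=\gms$. More precisely, for every $\theta_0\ne0$:
\begin{enumerate}
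\item[(i)] if $\gamma=\gms$, then almost surely $\cL(\theta_n)\to0$, while $\|\theta_n\|$ stays bounded away from $0$ and $\infty$;
\item[(ii)] for every $\gamma>\gms$, $F(\gamma)>0$ and $\liminf_n\frac1n\log\cL(\theta_n)>0$ almost surely;
\item[(iii)] $(1-C_0\Delta)\Fms(\gamma)\le F(\gamma)\le\Fms(\gamma)$ for all $\gamma\le2\gms$.
\end{enumerate}
\end{theorem}

For power laws, the two theorems meet at the exponent $2$.

\begin{corollary}\label{cor}
Fix $b\ge1$ and let $a>1$.
\begin{enumerate}
\item[(a)] If $\lambda_k\asymp k^{-a}$, then $\gamma_c=\gms$ can be achieved by changing finitely many eigenvalues if and only if $a<2$.
\item[(b)] There is $a_0(b)>1$ such that, for $\lambda_k=k^{-a}$, one has $\gamma_c=\gms$ if $a<a_0(b)$, and $\gamma_c>\gms$ if $a\ge2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{th:fast} covers $a\ge2$. For (a) with $a<2$, replace $\lambda_k$ by $\min(\lambda_k,\Lambda)$. As $\Lambda\downarrow0$, the new trace $S$ and the ratio $\Lambda/S$ both tend to $0$. Since $d\ge S/(8\Lambda)$,
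\[
\Delta\le\frac{b\Lambda}S+S\sum_{k\ge1}\frac1{k^3\lambda_k}+\frac{CS}{\Lambda d^2}\longrightarrow0 .
\]
For (b), $\tr H\to\infty$ as $a\downarrow1$, and $1+\log d\ge\frac18\tr H$. For $a\le3/2$ we have $\Delta\le b/\tr H+Cd^{-1/2}\tr H$, which tends to $0$ as $a\downarrow 1$.
\end{proof}

When $a<2$, some condition on the top of the spectrum is necessary.

\begin{proposition}\label{pr:spike}
Let $a>1$, $\lambda_1=1$ and $\lambda_k=\delta k^{-a}$ for $k\ge2$. If $\delta$ is small enough, depending on $a$ and $b$, then $\gamma_c>\gms$.
\end{proposition}

We add three comments.

\smallskip\noindent{\bf 1.}
The exponent $2$ is an instance of the Harris criterion \cite{Har}. If $\lambda_k\asymp k^{-a}$, the expected loss at $\gms$ solves a renewal equation whose kernel has order $n^{-1-\alpha}$, with $\alpha=1-1/a$. In the pinning model of statistical mechanics with such a kernel, weak disorder moves the critical point exactly when $\alpha\ge1/2$ \cite{Ale,DGLT,GLT1}. Here $\gamma_c$ and $\gms$ play the roles of the quenched and annealed critical points.

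\smallskip\noindent{\bf 2.}
In Theorem~\ref{th:fast}, the loss remains tight if the labels are noisy. See Remark~\ref{rem:noise}.

\smallskip\noindent{\bf 3.}
We do not compute $\gamma_c$ when it exceeds $\gms$, and we do not decide the case $\lambda_k=k^{-a}$ with $a_0(b)\le a<2$. Borderline spectra such as $\lambda_k\asymp k^{-2}\log(k+1)$ are covered by neither theorem. The corresponding borderline for the pinning model is treated in \cite{BL}.

\subsection{Outline of the proofs}
In Section~\ref{sec:rep} we average $\theta_{n,i}^2$ over everything except the size of the first coordinate of each batch. This removes the signs from the product $\Phi_n$. What remains is the partition function of a Markov chain on the eigendirections, which receives random weights in direction $1$.

Section~\ref{sec:lower} proves Theorem~\ref{th:fast} by bounding a moment of order $\zeta<1$ of this partition function. Fractional moments with a change of measure were applied to pinning in \cite{DGLT}, and combined with coarse-graining in \cite{Ton}. The use of a quadratic form of the disorder in the marginal case, here $a=2$, is due to \cite{GLT1,GLT2}. We use a dyadic quadratic form, which requires no regular variation, and we coarse-grain the spectrum as well as time.

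Section~\ref{sec:upper} proves Theorem~\ref{th:slow}. As in \cite{Ale,Lac}, the starting point is a second moment bound on a martingale. For pinning, positivity of the weights then allows one to concatenate time blocks. This is not available for $\Phi_n$. Instead we make the bound uniform in $\theta_0$, restart the martingale whenever it is halved, and control its logarithm one step at a time. The appendices contain the renewal and Gaussian estimates.

\section{A renewal representation}\label{sec:rep}

Put $y_{n,j}=\sqrt{\gamma/b}\,x_{n,j}$, which has covariance $P$, and $\ell_n=\langle\theta_n,P\theta_n\rangle=\frac\gamma b\cL(\theta_n)$. Let $\eps\ge0$ be any number such that $\eps+q_i>0$ for all $i$. Define
\begin{equation}\label{eq:weights}
\rho=1+\eps,\quad w_i=\frac{bp_i}{\eps+q_i},\quad\kappa=\sum_iw_ip_i,\quad\mu_i=\frac{w_ip_i}\kappa,\quad\tilde q_i=\frac{\eps+q_i}\rho\in(0,1).
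\end{equation}
Two choices will be used: $\eps=0$, for which $\kappa=U(\gamma)$, and $\eps=\eps(\gamma)$ with $\gamma\ge\gms$, for which $\kappa=1$. For a bounded sequence $h\ge0$ we write $\|\theta\|_h^2=\sum_ih_i\theta_i^2$, and we set $N_n=\|\theta_n\|_w^2$.

Let $(X_n)_{n\ge0}$ be the following Markov chain on $\{1,2,\dots\}$, with law $\bP_k$ or $\bP_\nu$ according to its initial state or distribution. Given $X_{n-1}=k$, the time $n$ is a \emph{renewal} with probability $\tilde q_k$. In that case $X_n$ is a fresh sample from $\mu$, and otherwise $X_n=k$. Let $\tau=\{\tau_1<\tau_2<\cdots\}$ be the set of renewals, and $R_n=|\tau\cap[1,n]|$.

The variables $\xi_n=p_1^{-1}\sum_{j\le b}(y_{n,j})_1^2$ are independent, with law $\chi^2_b$. We define probability densities with respect to this law by
\[
g_{ki}(x)=\begin{cases}
1&\text{if }k\ne1\text{ and }i\ne1,\\
x/b&\text{if exactly one of $k,i$ equals }1,\\
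(1-p_1x)^2/\E(1-p_1\xi_1)^2&\text{if }k=i=1 .
\end{cases}
\]

\begin{lemma}\label{lem:rep}
Write $\xi=(\xi_n)_{n\ge1}$. Then
\begin{gather}
\E[\theta_{n+1,i}^2\mid\cF_n]=(1-q_i)\theta_{n,i}^2+bp_i\ell_n,\label{eq:sq}\\
\E[N_{n+1}\mid\cF_n]=\rho N_n+b(\kappa-1)\ell_n,\label{eq:N}\\
\rho^{-n}w_i\,\E[\theta_{n,i}^2\mid\xi]=\sum_kw_k\theta_{0,k}^2\,\bE_k\Big[\kappa^{R_n}\prod_{t=1}^ng_{X_{t-1}X_t}(\xi_t)\,;\,X_n=i\Big].\label{eq:rep}
\end{gather}
\end{lemma}

\begin{proof}
Let $A=A_n$, and let $k\ne l$ with, say, $k\ne i$. Changing the sign of coordinate $k$ in the whole batch preserves the law of the batch and the value of $\xi_n$. It changes the sign of $A_{ik}A_{il}$. Therefore
\begin{equation}\label{eq:pos}
\E[\theta_{n,i}^2\mid\xi]=\sum_k\E[A_{ik}^2\mid\xi_n]\;\E[\theta_{n-1,k}^2\mid\xi].
\end{equation}
A direct computation gives
\begin{equation}\label{eq:entries}
\E[A_{ik}^2\mid\xi_n]=\big((1-q_k)\mathbf 1_{k=i}+bp_kp_i\big)\,g_{ki}(\xi_n).
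\end{equation}
Averaging one step over $\xi_n$ gives \eqref{eq:sq}. Since $bp_i=(\eps+q_i)w_i$, \eqref{eq:N} follows. Finally, the first factor in \eqref{eq:entries}, multiplied by $w_i/(\rho w_k)$, equals $(1-\tilde q_k)\mathbf 1_{k=i}+\kappa\tilde q_k\mu_i$. Iterating \eqref{eq:pos} gives \eqref{eq:rep}.
\end{proof}

Let $u_0=1$, $u_n=\bP_\mu(n\in\tau)$ and $G(n)=u_0+\dots+u_{n-1}$. Let also
\begin{equation}\label{eq:m}
m(n)=\bE_\mu[\min(\tau_1,n)]=\sum_i\mu_i\,\frac{1-(1-\tilde q_i)^n}{\tilde q_i}.
\end{equation}
The last fraction lies between $\frac12\min(n,1/\tilde q_i)$ and $\min(n,1/\tilde q_i)$. The next lemma is proved in Appendix~\ref{app:ren}.

\begin{lemma}\label{lem:ren}
The sequence $(u_n)$ is non-increasing, and for all $n,k\ge1$,
\[
\frac n{m(n)}\le G(n)\le\frac{2n}{m(n)},\qquad\bP_k(n\in\tau)\le\min\Big(\sup_i\tilde q_i,\ \frac8{m(n)}\Big).
\]
\end{lemma}

To bound the operator norm of $\Phi_n$, one random initial condition is enough.

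\begin{lemma}\label{lem:norm}
Let $y\sim\mathcal N(0,P)$ be independent of the features. If $\zeta\in(0,1]$, $f\ge0$ and $\E\|\Phi_ny\|^{2\zeta}\le C(n+1)e^{2\zeta fn}$ for all $n\ge0$, then $F(\gamma)\le f$.
\end{lemma}

\begin{proof}
Telescoping gives $\Phi_n=I-\sum_{t\le n}\sum_{j\le b}(A_n\cdots A_{t+1}y_{t,j})\otimes y_{t,j}$. By subadditivity of $x\mapsto x^\zeta$ and the Cauchy--Schwarz inequality,
\[
\E\|\Phi_n\|^\zeta\le1+b\sum_{t=1}^n\big(\E\|y\|^{2\zeta}\;\E\|\Phi_{n-t}y\|^{2\zeta}\big)^{1/2}\le C'(n+1)^{3/2}e^{\zeta fn}.
\]
Jensen's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:ms}]
For $\gamma\le\gms$ take $\eps=0$. Then $w_i\asymp1$, and $N_n$ is a supermartingale by \eqref{eq:N}. If $\gamma<\gms$, \eqref{eq:N} also gives $\sum_n\E\ell_n<\infty$. By \eqref{eq:sq},
\[
\E\|\theta_n\|^2=\sum_i(1-q_i)^n\theta_{0,i}^2+\sum_i\sum_{t<n}bp_i(1-q_i)^{n-1-t}\,\E\ell_t ,
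\]
which tends to $0$ by dominated convergence. Hence the supermartingale tends to $0$ almost surely.

For $\gamma>\gms$ take $\eps=\eps(\gamma)$. Then $w_i\asymp p_i$, so $\E\ell_n\asymp\E N_n=\rho^nN_0$. In all cases \eqref{eq:sq} gives $\E\|\theta_{n+1}\|^2\le\E\|\theta_n\|^2+C\,\E\ell_n$. Thus $\E\|\theta_n\|^2\le C(n+1)e^{2n\Fms}\|\theta_0\|^2$, and Lemma~\ref{lem:norm} applies.
\end{proof}

\section{On the critical step size: lower bound}\label{sec:lower}

In Sections~\ref{sec:finite} and~\ref{sec:cg} we prove Theorem~\ref{th:fast}. By Proposition~\ref{pr:ms}, only $\gamma\ge\gms$ needs attention. Fix $\gamma_1>\gms$ with $(b+1)\gamma_1\lambda_1<2b$, restrict $\gamma$ to $[\gms,\gamma_1]$, and take $\eps=0$ in \eqref{eq:weights}. Uniformly in $\gamma$,
\[
w_i\asymp1,\qquad\tilde q_i=q_i\asymp\lambda_i,\qquad\mu_i\asymp\lambda_i .
\]
Let $S(x)=\sum_i\min(\lambda_i,x)$. The assumption on the spectrum gives $S(x)\le C\sqrt x$. By \eqref{eq:m} and Lemma~\ref{lem:ren},
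\begin{equation}\label{eq:G}
G(n)\asymp\frac1{S(1/n)},\qquad\text{and in particular}\quad G(n)\ge c\sqrt n .
\end{equation}

\subsection{A fractional moment estimate on one time block}\label{sec:finite}
Let $T=2^J$. We group the eigendirections according to their renewal rate:
\[
B_0=\{i:\ q_iT\ge1\},\qquad B_j=\{i:\ 2^{-j}\le q_iT<2^{1-j}\}\quad(j\ge1).
\]
For an initial distribution $\nu$, set
\[
Z_j^\nu=\bE_\nu\Big[\kappa^{R_T}\prod_{t=1}^Tg_{X_{t-1}X_t}(\xi_t)\,;\ \tau_1\le T,\ X_T\in B_j\Big].
\]

\begin{lemma}\label{lem:block}
Let $\zeta\in(3/4,1)$. There exist $T$, $\gamma_*\in(\gms,\gamma_1]$ and numbers $\beta_j\ge0$, with $\sum_{j\ge0}2^{j(1-\zeta)}\beta_j\le1/8$, such that
\[
\E\big[(Z_j^\nu)^\zeta\big]\le2^{-l\zeta}\beta_j
\]
for all $\gamma\in[\gms,\gamma_*]$, all $j,l\ge0$ and all probability measures $\nu$ on $B_l$.
\end{lemma}

Given a path $X$, let $\PP^X$ be the law under which $\xi_1,\dots,\xi_T$ are independent, with densities $g_{X_{t-1}X_t}$. The main step is to find one event, not depending on $X$, which separates $\PP$ from $\PP^X$ for most paths. In this subsection the constants $c,C$ do not depend on $\gamma$, $J$ or $\eta$.

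\begin{lemma}\label{lem:test}
Let $\eta\in(0,1/2)$. For all large $J$ and all $\gamma\in[\gms,\gamma_1]$, there is an event $\cA\in\sigma(\xi_1,\dots,\xi_T)$ such that $\PP(\cA)\le\eta$ and
\[
\bE_i\big[\PP^X(\cA^c)\,\big|\,\tau_1=t_0\big]\le5\eta\qquad\text{for all $i$ and all }t_0\le(1-\eta)T .
\]
\end{lemma}

\begin{proof}
{\bf (1) The event.}
The polynomials $1$, $x$ and $(1-p_1x)^2$ are linearly independent. Hence there is a unique polynomial $f$ of degree at most $2$ with
\[
\E f(\xi_1)=0,\qquad\E[f(\xi_1)(1-p_1\xi_1)^2]=0,\qquad\E[f(\xi_1)\xi_1]=b .
\]
Its coefficients are continuous in $\gamma$, hence bounded. Put $\omega_t=f(\xi_t)$. Let $\delta_t=1$ if exactly one of $X_{t-1},X_t$ equals $1$, and $\delta_t=0$ otherwise. The $\omega_t$ are independent, with bounded variances, under both $\PP$ and $\PP^X$. Their means are $0$ under $\PP$ and $\delta_t$ under $\PP^X$.

Let $\mathcal D_j$ be the partition of $\{1,\dots,T\}$ into consecutive intervals of length $2^j$. Define the $T\times T$ matrix
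\[
V=\frac1{\sqrt{JT}}\sum_{j=1}^J2^{-j/2}\sum_{I\in\mathcal D_j}\mathbf 1_I\otimes\mathbf 1_I .
\]
It is positive semi-definite, its entries are non-negative, and
\begin{equation}\label{eq:V}
\sum_{t,t'}V_{tt'}^2=\frac1J\sum_{j,j'=1}^J2^{-|j-j'|/2}\le6,\qquad V_{tt}=V_{11}\le\frac3{\sqrt{JT}} .
\end{equation}
Set $Q=\sum_{t\ne t'}V_{tt'}\omega_t\omega_{t'}$ and $\cA=\{Q\ge J^{1/4}\}$. Since $\E Q^2\le C$, we have $\PP(\cA)\le CJ^{-1/2}\le\eta$ for large $J$.

Let $Y=\langle\delta,V\delta\rangle$ and $|\delta|=\sum_{t\le T}\delta_t$. Expanding $Q$ around the mean of $\omega$ gives
\begin{equation}\label{eq:Q}
\E^XQ=Y-V_{11}|\delta|,\qquad\Var^XQ\le C\big(1+\|V\delta\|^2\big)\le C(1+Y).
\end{equation}
Here we used that deleting the diagonal of $V$ decreases $\|V\delta\|$, and that $\|V\delta\|^2\le\|V\|\,Y$.

\smallskip
{\bf (2) A lower bound on $|\delta|$.}
From now on we condition on $\tau_1=t_0$. Let $k=\lfloor\eta^2G(T)\rfloor$, which tends to infinity with $J$. Truncating the gaps of $\tau$ at $T$ and using Lemma~\ref{lem:ren}, we see that $\tau_{k+1}-\tau_1>\eta T$ has probability at most $k\,m(T)/(\eta T)\le2\eta$.

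The states $X_{\tau_1},X_{\tau_2},\dots$ are independent with law $\mu$. So $\delta_{\tau_2}+\dots+\delta_{\tau_{k+1}}$ has mean $2\mu_1(1-\mu_1)k$ and variance at most $Ck$. For large $J$, it follows that with probability at least $1-3\eta$,
\begin{equation}\label{eq:good1}
|\delta|\ge c\eta^2G(T).
\end{equation}

\smallskip
{\bf (3) A lower bound on $Y$.}
Let $K_j$ be the number of intervals of $\mathcal D_j$ that meet $\tau$. To each of them attach the window of length $2^j$ which starts at its first renewal. Given the past, such a window contains $G(2^j)$ renewals on average. All windows lie in $[t_0,t_0+2T)$, and no point belongs to more than two of them. Thus the mean of $K_j$ is at most
\[
\frac{2G(2T)}{G(2^j)}\le C2^{-j/2}G(T),
\]
by \eqref{eq:G} and because $G(2T)\le2G(T)$. By Markov's inequality, with probability at least $1-\eta$,
\begin{equation}\label{eq:good2}
\sum_{j=1}^J2^{j/2}K_j\le CJG(T)/\eta .
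\end{equation}
The sequence $\delta$ is supported on $\tau$. Two applications of the Cauchy--Schwarz inequality therefore give
\[
Y\ge\frac{|\delta|^2}{\sqrt{JT}}\sum_{j=1}^J\frac1{2^{j/2}K_j}\ge\frac{|\delta|^2}{\sqrt{JT}}\cdot\frac{J^2}{\sum_j2^{j/2}K_j}.
\]
When \eqref{eq:good1} and \eqref{eq:good2} hold, we deduce with \eqref{eq:G} that
\[
Y\ge c\eta^3\sqrt{J/T}\,|\delta|\ge c'\eta^5\sqrt J .
\]
For large $J$, this and \eqref{eq:V} imply $V_{11}|\delta|\le Y/2$ and $J^{1/4}\le Y/4$. Then \eqref{eq:Q} and Chebyshev's inequality give $\PP^X(\cA^c)\le C(1+Y)/Y^2\le\eta$. The remaining paths have probability at most $4\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
The positive sequence $2^{J/3}S(2^{-J})$ tends to $0$. So infinitely many of its terms dominate all later ones. For such $J$,
\begin{equation}\label{eq:goodJ}
S(2^{-j}/T)\le2^{-j/3}S(1/T)\qquad\text{for all }j\ge0 .
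\end{equation}
Given $\eta$, take such a $J$, large enough for Lemma~\ref{lem:test} and for $\eta T\ge1$. Then take $\gamma_*\in(\gms,\gamma_1]$ with $U(\gamma_*)^T\le2$, so that $\kappa^{R_T}\le2$.

Let $\nu$ be supported on $B_l$. Then $\bP_\nu(\tau_1\le T)\le2^{1-l}$. For $j\ge1$, the event $\{\tau_1\le T,\,X_T\in B_j\}$ requires a renewal before or at time $T$ which lands in $B_j$. Its probability is thus at most $2^{1-l}G(T)\mu(B_j)$. Moreover $\mu(B_j)\le CS(2^{-j}/T)$. By \eqref{eq:G} and \eqref{eq:goodJ},
\begin{equation}\label{eq:Z1}
\E Z_j^\nu\le C2^{-l}2^{-j/3}\qquad\text{for all }j\ge0 .
\end{equation}
For $t>T/2$ and $i\in B_l$, we have $\bP_i(\tau_1=t)\le\min(q_i,1/t)\le2^{1-l}/T$. Hence $\bP_\nu((1-\eta)T<\tau_1\le T)\le4\eta2^{-l}$. Together with Lemma~\ref{lem:test}, this gives
\begin{equation}\label{eq:Z2}
\E[Z_j^\nu;\cA^c]\le2\,\bE_\nu\big[\PP^X(\cA^c);\tau_1\le T\big]\le C\eta2^{-l}.
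\end{equation}
By H\"older's inequality,
\[
\E[(Z_j^\nu)^\zeta]\le\PP(\cA)^{1-\zeta}(\E Z_j^\nu)^\zeta+\E[Z_j^\nu;\cA^c]^\zeta .
\]
In view of \eqref{eq:Z1} and \eqref{eq:Z2}, the required bound holds with
\[
\beta_j=C\big(\eta^{1-\zeta}2^{-j\zeta/3}+\min(\eta,2^{-j/3})^\zeta\big).
\]
Since $\zeta/3>1-\zeta$, the sum $\sum_j2^{j(1-\zeta)}\beta_j$ tends to $0$ with $\eta$, by dominated convergence. It remains to choose $\eta$ small.
\end{proof}

\subsection{Coarse-graining in time and in the spectrum}\label{sec:cg}\leavevmode

\smallskip
{\bf STEP 0: Choice of parameters.}
Decreasing $s$ weakens the hypothesis of (iii), so we may assume $s<1/4$. Choose $\zeta\in(3/4,1)$ with $2s\zeta>1-\zeta$. Take $T$, $\gamma_*$ and $(\beta_j)$ from Lemma~\ref{lem:block}, and let $\gamma\in[\gms,\gamma_*]$. Constants may now depend on $T$ and $s$. For $k\ge0$ define
\[
M_j(k)=\sum_{i\in B_j}w_i\,\E[\theta_{kT,i}^2\mid\xi],\qquad v_j(k)=\E[M_j(k)^\zeta],\qquad D(k)=\sum_{j\ge0}2^{-j\zeta}v_j(k).
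\]
These are finite, because $v_j(k)\le(\E N_{kT})^\zeta$. For $i\in B_j$ we have $bp_i=q_iw_i\le2^{1-j}w_i$. By \eqref{eq:sq}, one step multiplies $\ell_n$ and $\|\theta_n\|^2$ by at most a constant in conditional mean. Jensen's inequality then gives, for $kT\le n<(k+1)T$,
\begin{equation}\label{eq:back}
\E[\ell_n^\zeta]\le CD(k),\qquad\E\|\theta_n\|^{2\zeta}\le C\sum_jv_j(k).
\end{equation}

\smallskip
{\bf STEP 1: A linear recursion.}
Apply \eqref{eq:rep} between times $kT$ and $(k+1)T$. The variables $\xi_t$ of this block are independent of the masses $\E[\theta_{kT,i}^2\mid\xi]$, on which we condition. We split $M_j(k+1)$ into two kinds of contributions.

Paths without a renewal in the block do not move. Their contribution has conditional mean at most $\exp(-2^{-j})M_j(k)$, since $q_iT\ge2^{-j}$ on $B_j$. Paths which start in $B_l$ and have a renewal contribute $M_l(k)$ times a shifted copy of $Z_j^\nu$, where $\nu$ is a probability measure on $B_l$ determined by the past.

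Put $\sigma_j=1-2^{-j-2}$, so that $\exp(-\zeta2^{-j})\le\sigma_j$. Subadditivity of $x^\zeta$, Jensen's inequality and Lemma~\ref{lem:block} give $v_j(k+1)\le\sigma_jv_j(k)+\beta_jD(k)$. Therefore
\begin{equation}\label{eq:v}
v_j(k)\le\sigma_j^kv_j(0)+\beta_j\sum_{k'<k}\sigma_j^{k-1-k'}D(k').
\end{equation}

\smallskip
{\bf STEP 2: A defective renewal inequality.}
Multiply \eqref{eq:v} by $2^{-j\zeta}$ and sum over $j$. We get
\begin{equation}\label{eq:D}
D(k)\le D_0(k)+\sum_{k'<k}K(k-1-k')D(k'),
\end{equation}
where $D_0(k)=\sum_j2^{-j\zeta}\sigma_j^kv_j(0)$ and $K(k)=\sum_j2^{-j\zeta}\beta_j\sigma_j^k$. The total mass of $K$ is
\[
\sum_{k\ge0}K(k)=4\sum_j2^{j(1-\zeta)}\beta_j\le\frac12 .
\]
For any $\theta_0\in\mathcal H$ the numbers $v_j(0)$ are bounded, so $D_0(k)$ decreases to $0$. By induction, $D(k)\le2D_0(0)$. Then \eqref{eq:D} gives $\limsup D\le\frac12\limsup D$, that is, $D(k)\to0$. With \eqref{eq:back}, this proves (ii).

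\smallskip
{\bf STEP 3: Almost sure convergence and the Lyapunov exponent.}
Since $\lambda_i\le C2^{-j}$ on $B_j$, we have $v_j(0)\le C2^{-2s\zeta j}\|H^{-s}\theta_0\|^{2\zeta}$. Summing \eqref{eq:D} over $k$ gives
\[
\sum_kD(k)\le2\sum_kD_0(k)=8\sum_j2^{j(1-\zeta)}v_j(0)\le C\|H^{-s}\theta_0\|^{2\zeta}.
\]
Together with \eqref{eq:back} and \eqref{eq:v}, this yields
\begin{equation}\label{eq:final}
\sum_n\E[\ell_n^\zeta]+\sup_n\E\|\theta_n\|^{2\zeta}\le C\|H^{-s}\theta_0\|^{2\zeta}.
\end{equation}
Assume that the right-hand side is finite. Dominated convergence in \eqref{eq:v} shows that $\sum_jv_j(k)\to0$, so $N_n\to0$ in probability. Also $\sum_n\ell_n<\infty$ almost surely. By the Robbins--Siegmund theorem \cite{RS}, a non-negative process with $\E[N_{n+1}\mid\cF_n]\le N_n+C\ell_n$ converges almost surely on $\{\sum_n\ell_n<\infty\}$. In view of \eqref{eq:N}, this proves (iii).

Finally, $\E\|H^{-s}y\|^2=\frac\gamma b\sum_i\lambda_i^{1-2s}$ is finite because $s<1/4$. So \eqref{eq:final} and Lemma~\ref{lem:norm} prove (i).\qed

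\begin{rem}\label{rem:noise}
Suppose that the labels carry i.i.d.\ centered errors of finite variance, independent of the features. Given the features, the mean of the excess loss at time $n$ is
\[
\cL(\Phi_n\theta_0)+C\sum_{t\le n}\sum_{j\le b}\cL(A_n\cdots A_{t+1}y_{t,j}).
\]
By Step~2 and \eqref{eq:final}, its moment of order $\zeta$ is bounded in $n$. So the excess loss is tight for $\gamma\in(\gms,\gamma_*]$, although its mean grows exponentially.
\end{rem}

\subsection{Proof of Proposition~\ref{pr:spike}}
As $\delta\downarrow0$, $\gms$ tends to $\gamma^\circ=2b/(b+2)$. At $\gamma=\gamma^\circ$ we have $\E(1-p_1\xi_1)^2=1$. Fix $\zeta<1$ with $a(2\zeta-1)>1$. By the strict Jensen inequality and continuity, $\E|1-p_1\xi_1|^{2\zeta}\le1-c$ on a compact neighborhood of $\gamma^\circ$ which does not depend on $\delta$. It suffices to show that $F=0$ on this neighborhood when $\delta$ is small.

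Put $v_i(n)=\E\big[\E[\theta_{n,i}^2\mid\xi]^\zeta\big]$ and $D(n)=\sum_{i\ge2}p_i^\zeta v_i(n)$. By \eqref{eq:pos} and \eqref{eq:entries}, there is $C\ge1$ such that, for all small $\delta$,
\begin{align*}
v_1(n+1)&\le(1-c)v_1(n)+CD(n),\\
v_i(n+1)&\le(1-p_i/2)v_i(n)+Cp_i^\zeta\big(v_1(n)+D(n)\big)\qquad(i\ge2).
\end{align*}
Let $\Psi(n)=v_1(n)+4C\sum_{i\ge2}p_i^{\zeta-1}v_i(n)$ and $\sigma=\sum_{i\ge2}p_i^{2\zeta-1}$. Whenever $\Psi(n)<\infty$,
\[
\Psi(n+1)\le\Psi(n)-cv_1(n)-CD(n)+4C^2\sigma\big(v_1(n)+D(n)\big).
\]
Since $\sigma\to0$ with $\delta$, the sequence $\Psi$ is non-increasing for small $\delta$. Hence $\E\|\theta_n\|^{2\zeta}\le\sum_iv_i(n)\le\Psi(0)$. For $\theta_0=y$, the mean of $\Psi(0)$ is at most $p_1^\zeta+4C\sigma$. Lemma~\ref{lem:norm} gives $F=0$.\qed

\section{On the critical step size: upper bound}\label{sec:upper}

We now prove Theorem~\ref{th:slow}. In this section all constants $c,C$ are universal, and $c_0\le1/32$ is taken small enough.

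\subsection{One-step estimates}
By a \emph{Gaussian polynomial} of degree at most $k$ we mean an $L^2$ limit of polynomials of degree at most $k$ in jointly Gaussian variables. For fixed $\theta$ and bounded $h$, the variable $\|A_1\theta\|_h^2$ is one of degree at most $4$. The next two lemmas are proved in Appendix~\ref{app:gauss}.

\begin{lemma}\label{lem:log}
Let $\Xi\ge0$ be a Gaussian polynomial of degree at most $4$, with $\E\Xi=1$. Then $\Xi>0$ almost surely, $\E(\log\Xi)^2\le C$, and $\E\log\Xi\ge-C\Var\Xi$.
\end{lemma}

\begin{lemma}\label{lem:step}
Let $\theta\ne0$ and $0\le h_i\le1$. Put $\ell=\langle\theta,P\theta\rangle$ and $\Gamma=\sum_ih_ip_i^2\theta_i^2$. There is a variable $\chi$ of law $\chi_b^2$ such that, given $\chi$, $\|A_1\theta\|_h^2$ is a Gaussian polynomial of degree at most $2$, with
\begin{align}
\E\big[\|A_1\theta\|_h^2\,\big|\,\chi\big]&=\|\theta\|_h^2+\chi\Big(\ell\sum_ih_ip_i-2\sum_ih_ip_i\theta_i^2-\Gamma\Big)+\chi^2\Gamma,\label{eq:cmean}\\
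\Var\big(\|A_1\theta\|_h^2\,\big|\,\chi\big)&\le8\chi\ell\sum_i(1-h_i)p_i\theta_i^2+8\chi^3p_1\ell\,\Gamma+2\chi^2p_1\ell^2\tr P.\label{eq:cvar}
\end{align}
If moreover $\tr P\le4$ and $bp_1\le1$, then $\Var\big(\|A_1\theta\|_h^2\big)\le Cb\ell^2$.
\end{lemma}

Let $h$ be positive and bounded, and let $\theta_0\ne0$. Lemma~\ref{lem:log} shows that $\theta_n\ne0$ for all $n$, and that the increments of $\log\|\theta_n\|_h^2$ have bounded conditional variances. By the strong law for martingales, almost surely,
\begin{equation}\label{eq:lln}
\log\|\theta_n\|_h^2=\sum_{t<n}\E\Big[\log\frac{\|\theta_{t+1}\|_h^2}{\|\theta_t\|_h^2}\,\Big|\,\cF_t\Big]+o(n).
\end{equation}

\subsection{Moderate step sizes}
Assume that $\gamma\ge\gms$ and $\tr P\le4$. This range contains $[\gms,2\gms]$, because $\tr P\le2U=2$ at $\gms$. Take $\eps=\eps(\gamma)$ in \eqref{eq:weights}, so that $\kappa=1$. Set
\[
T=\lfloor1/\eps\rfloor\quad(T=\infty\text{ if }\eps=0),\qquad W_n=\rho^{-n}N_n,\qquad L_n=\rho^{-n}\ell_n .
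\]
By \eqref{eq:N}, $(W_n)$ is a martingale.

\smallskip
{\bf STEP 0: Size of the parameters.}
We have $(b+1)p_1\le8\Delta\le1/2$. Hence $\frac32bp_i\le q_i\le2bp_i$, $w_i\le1$, $\mu_i\le p_i$ and $\tr P\ge U\ge1$. By the definition of $d$, $\sum_{i<d}\mu_i\le\frac18\tr P\le\frac12$. Therefore
\[
\frac\eps2\le\eps\sum_{i\ge d}\mu_i\le\sum_{i\ge d}bp_i^2\le4bp_d .
\]
In particular $\eps\le32\Delta\le1$. Since $p_d\le4/d$, we also obtain
\begin{equation}\label{eq:qt}
\sup_i\tilde q_i\le\frac{40b\lambda_1}{\tr H},\qquad\sup_{i\ge d}\tilde q_i\le\frac{40b}d .
\end{equation}

\smallskip
{\bf STEP 1: Renewal probabilities.}
Let $k_n=\#\{i:\ bp_in\ge1\}$ and
\[
\varphi(n)=\min\Big(\frac{\lambda_1}{\tr H},\frac1{bn}\Big)+\frac1{\max(d,k_n)} .
\]
We claim that
\begin{equation}\label{eq:phi}
\sup_k\bP_k(n\in\tau)\le Cb\,\varphi(n)\quad\text{for }n\le T,\qquad\text{and}\qquad b\sum_{n\ge1}\varphi(n)^2\le C\Delta .
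\end{equation}
Keeping the indices $i\ge d$ in \eqref{eq:m} and using \eqref{eq:qt} gives $m(n)\ge c\min(n,d/b)$. Next, if $i\le k_n$ and $n\le T$, then $\eps\le1/n\le bp_i$. It follows that $\tilde q_i\ge3/(4n)$ and
\[
\frac{\mu_i}{\tilde q_i}=\frac{\rho\,bp_i^2}{(\eps+q_i)^2}\ge\frac1{9b}.
\]
Keeping these indices in \eqref{eq:m} gives $m(n)\ge k_n/(18b)$. The first claim now follows from Lemma~\ref{lem:ren} and \eqref{eq:qt}, by treating $n\le d/b$ and $n>d/b$ separately.

For the second claim, the squares of the first term of $\varphi$ sum to at most $2\lambda_1/(b\tr H)$. For the other term we use $\max(d,k_n)^{-2}\le8\sum_{k\ge d}k^{-3}\mathbf 1_{k>k_n}$. The condition $k>k_n$ means $n<1/(bp_k)$, so
\[
\sum_{n\ge1}\frac1{\max(d,k_n)^2}\le\frac8b\sum_{k\ge d}\frac1{k^3p_k}\le\frac{8\Delta}{b\tr P}\le\frac{8\Delta}b .
\]

\smallskip
{\bf STEP 2: A second moment bound, uniform in $\theta_0$.}
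We show that, for every $\theta_0$ with $N_0=1$,
\begin{equation}\label{eq:L2}
b\sum_{n<T}\E L_n^2\le C\Delta,\qquad\PP\big(W_n<\tfrac12\text{ for some }n\le T\big)\le\tfrac12 .
\end{equation}
Average \eqref{eq:rep} over $\xi$ and use $p_i/w_i=\rho\tilde q_i/b$. For $t\le n$, the Markov property gives
\[
\E[L_n\mid\cF_t]=\rho^{-t}\|\theta_t\|_h^2,\qquad\text{where}\quad h_k=\frac\rho b\,w_k\,\bP_k(n-t+1\in\tau).
\]
If $n<T$, then $h_k\le Cw_k\varphi(n-t+1)$ by \eqref{eq:phi}. We decompose $L_n$ into its mean and its martingale increments, and apply the last bound of Lemma~\ref{lem:step} to each increment. This gives
\[
\E L_n^2\le C\varphi(n+1)^2+Cb\sum_{t=1}^n\varphi(n-t+1)^2\,\E L_{t-1}^2 .
\]
For finite $T'\le T$, the finite number $\Sigma=b\sum_{n<T'}\E L_n^2$ therefore satisfies $\Sigma\le C\Delta+C\Delta\Sigma$. For small $c_0$, this proves the first part of \eqref{eq:L2}. Lemma~\ref{lem:step} also gives $\Var W_{T'}\le C\Sigma$. The second part follows from Kolmogorov's maximal inequality.

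\smallskip
{\bf STEP 3: Restarting the martingale.}
Define $t_0=0$ and
\[
t_{k+1}=\min\big(t_k+T,\ \inf\{n>t_k:\ W_n<W_{t_k}/2\}\big).
\]
By the strong Markov property and homogeneity, \eqref{eq:L2} applies after each finite $t_k$.

Suppose first that $\gamma=\gms$. Then $T=\infty$, $W_n=N_n$ and $w_i\in[\frac12,1]$. Each finite $t_k$ is the last one with conditional probability at least $1/2$. Hence almost surely only finitely many are finite, and $\inf_nN_n>0$. As a non-negative martingale, $N_n$ is almost surely bounded. Moreover $\sum_n\E\ell_n^2<\infty$ by \eqref{eq:L2}. This proves (i).

Suppose now that $\gamma>\gms$, and put $r_n=\ell_n/N_n=L_n/W_n\le2$. For $t_k\le n<t_{k+1}$ we have $r_n\le2L_n/W_{t_k}$. Thus \eqref{eq:L2} gives
\[
\E\Big[\,b\sum_{t_k\le n<t_{k+1}}r_n^2\,\Big|\,\cF_{t_k}\Big]\le C\Delta,\qquad\E[t_{k+1}-t_k\mid\cF_{t_k}]\ge\frac T2 .
\]
Both variables are bounded uniformly in $k$. The strong law for martingales yields, almost surely,
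\[
\limsup_{n\to\infty}\frac bn\sum_{t<n}r_t^2\le\frac{2C\Delta}T\le8C\Delta\log\rho .
\]
By Lemmas~\ref{lem:log} and~\ref{lem:step}, $\E[\log(N_{t+1}/N_t)\mid\cF_t]\ge\log\rho-Cbr_t^2$. Inserting this in \eqref{eq:lln}, we obtain
\[
\liminf_{n\to\infty}\frac1n\log N_n\ge(1-C_0\Delta)\log\rho .
\]
Finally, $N_n\le\|\theta_n\|^2$ and $N_n\le b\ell_n/\eps$. For $c_0<1/C_0$, this proves (iii), as well as (ii) when $\tr P\le4$.

\subsection{Large step sizes}
It remains to prove (ii) when $\tr P\ge4$. Here every step increases the logarithm of a suitable norm on average. Let $h_i=p_i/(\delta+p_i)$, where $\delta\in(0,p_1]$ is so small that $\sum_ih_ip_i\ge0.9\tr P$. Fix $\theta\ne0$, write $N=\|\theta\|_h^2$, and use the notation of Lemma~\ref{lem:step}.

Since $(1-h_i)p_i=\delta h_i$, we have $\sum_ih_ip_i\theta_i^2=\ell-\delta N$. Also $2\le\frac12\tr P$ and $\Gamma\le p_1\ell\le c_0\ell\tr P$. So the conditional mean \eqref{eq:cmean} equals $N+B$, where
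\[
B\ge\tfrac14\chi\ell\tr P+2\chi\delta N+\chi^2\Gamma .
\]
By \eqref{eq:cvar}, the conditional variance is at most
\[
8\chi\ell p_1\big(N+\chi^2\Gamma+\tfrac14\chi\ell\tr P\big)\le32c_0\,B(N+B).
\]
We apply Lemma~\ref{lem:log} given $\chi$, and use $\log(1+B/N)\ge B/(N+B)$. For small $c_0$,
\[
\E\Big[\log\frac{\|A_1\theta\|_h^2}N\,\Big|\,\chi\Big]\ge(1-32Cc_0)\frac B{N+B}\ge\frac{\chi\delta}{1+2\chi\delta}.
\]
The last term has a positive mean which does not depend on $\theta$. By \eqref{eq:lln}, $\|\theta_n\|_h^2$ grows exponentially. Since $\|\theta_n\|_h^2\le\min(\|\theta_n\|^2,\ell_n/\delta)$, the proof of Theorem~\ref{th:slow} is complete.\qed

\appendix

\section{Renewal estimates}\label{app:ren}

\begin{proof}[Proof of Lemma~\ref{lem:ren}]
The bounds on $G$ are classical \cite{Eri}. Under $\bP_\mu$, truncate the gaps of $\{0\}\cup\tau$ at $n$, and stop when their sum first reaches $n$. The number of terms has mean $G(n)$, and the stopped sum lies in $[n,2n]$. Wald's identity gives $n\le G(n)m(n)\le2n$.

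Let $\pi_i=\mu_i/\tilde q_i$. The transition operator $\Pi$ of $X$ satisfies
\[
\langle f,\Pi g\rangle_\pi=\sum_i\pi_i(1-\tilde q_i)f_ig_i+\Big(\sum_i\mu_if_i\Big)\Big(\sum_i\mu_ig_i\Big).
\]
So $\Pi$ is self-adjoint on $L^2(\pi)$, and $0\le\Pi\le I$ by the Cauchy--Schwarz inequality. Hence $u_n=\langle\tilde q,\Pi^{n-1}\tilde q\rangle_\pi$ is non-increasing for $n\ge1$. Also $u_1\le u_0$.

Finally, $\bP_k(n\in\tau)=\bE_k[\tilde q_{X_{n-1}}]\le\sup_i\tilde q_i$, and
\[
\bP_k(n\in\tau)=\sum_{t=1}^n\bP_k(\tau_1=t)\,u_{n-t}.
\]
For $t\le n/2$, monotonicity gives $u_{n-t}\le2G(n)/n$. For $t>n/2$, we have $\bP_k(\tau_1=t)\le1/t\le2/n$, because $\tau_1$ is geometric. The sum is thus at most $4G(n)/n\le8/m(n)$.
\end{proof}

\section{Gaussian estimates}\label{app:gauss}

We use two dimension-free inequalities for a non-zero polynomial $\Xi$ of degree at most $4$ in Gaussian variables:
\[
\PP\big(|\Xi|\le x\|\Xi\|_{L^2}\big)\le Cx^{1/4}\quad(x>0),\qquad\|\Xi\|_{L^4}\le9\|\Xi\|_{L^2}.
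\]
The first is the Carbery--Wright inequality \cite[Theorem 8]{CW}. The second is hypercontractivity \cite[Chapter 5]{Jan}. Both pass to $L^2$ limits.

\begin{proof}[Proof of Lemma~\ref{lem:log}]
We have $\PP(\Xi\le x)\le Cx^{1/4}$ and $\PP(\Xi\ge x)\le1/x$. This gives the first two assertions. For all $x>0$,
\[
\log x\ge(x-1)-(x-1)^2-|\log x|\,\mathbf 1_{x<1/2}.
\]
By the Cauchy--Schwarz inequality, $\E\log\Xi\ge-\Var\Xi-C\,\PP(\Xi<1/2)^{1/2}$. To conclude, note that $\PP(\Xi<1/2)\le16\,\E(\Xi-1)^4\le C(\Var\Xi)^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Write $y_{1,j}=g_jP\theta/\sqrt\ell+z_j$, where $g_j=\langle y_{1,j},\theta\rangle/\sqrt\ell$ is standard normal. The vector $z_j$ is independent of $g_j$ and orthogonal to $\theta$. Its covariance is $P'=P-P\theta\otimes P\theta/\ell\le P$. With $\chi=\sum_jg_j^2$ and $z=\chi^{-1/2}\sum_jg_jz_j$, we get
\[
A_1\theta=(I-\chi P)\theta-\sqrt{\chi\ell}\,z ,
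\]
where $z\sim\mathcal N(0,P')$ is independent of $\chi$. Expanding the square gives \eqref{eq:cmean}.

Given $\chi$, the terms of degrees one and two in $z$ are uncorrelated. Since $\langle z,\theta\rangle=0$, the term of degree one equals $2\sqrt{\chi\ell}\sum_iz_i(1-h_i+\chi h_ip_i)\theta_i$. Its variance is at most
\[
8\chi\ell\sum_i(1-h_i)^2p_i\theta_i^2+8\chi^3\ell\sum_ih_i^2p_i^3\theta_i^2 .
\]
The term of degree two is $\chi\ell\|z\|_h^2$. Its variance is at most $2\chi^2\ell^2\sum_ih_i^2p_i^2$. These two bounds give \eqref{eq:cvar}.

Now assume $\tr P\le4$ and $bp_1\le1$. We use $\Gamma\le p_1\ell$, $\E\chi^k\le Cb^k$ for $k\le3$, $\Var\chi=2b$ and $\Var(\chi^2)\le Cb^3$. They show that the variance of \eqref{eq:cmean} and the mean of \eqref{eq:cvar} are both at most $C(b+b^2p_1+b^3p_1^2)\ell^2\le3Cb\ell^2$.
\end{proof}

\end{document}
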